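\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\{#1 \mid #2\}}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\rank}{rank}
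\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Prox}{Prox}

\begin{document}

\title{Dominant normals and global convergence of the\\
Douglas--Rachford algorithm for nonconvex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The convergence theory of projection methods for nonconvex sets is almost entirely local. In practice, however, the Douglas--Rachford algorithm solves Sudoku puzzles, low-rank completion problems and phase retrieval problems from arbitrary starting points. Global convergence has been proved only for special configurations, such as a sphere and a line.

We prove a general global convergence theorem. If the closed convex hulls of the two sets meet only at a solution, then the algorithm, run on the \emph{nonconvex} sets, finds this solution from every starting point. This holds for all compact sets whose hull has the solution as an extreme point, for nonnegative sparse vectors, for positive semidefinite matrices of low rank, for convex sets, and for products of these. The shadow sequence always converges in the mean square. It converges in the ordinary sense under a standard nondegeneracy condition, which is automatic for polyhedral hulls, and in finitely many steps for finite sets. For a finite set and an affine subspace that meet at a single vertex, the hypothesis is also necessary for success in every Euclidean metric. We give versions for inconsistent problems and for optimization problems, and we apply the results to the three problems named above.
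\end{abstract}

{\small\noindent{\bfseries 2020 Mathematics Subject Classification:}
Primary 90C26, 65K05; Secondary 47H05, 49J52, 90C22, 90C27.}

\noindent{\bfseries Keywords:}
Convex relaxation, dominant normal, Douglas--Rachford algorithm, global convergence, matrix completion, method of alternating projections, nonconvex feasibility, phase retrieval, sparsity.

\section{Introduction}

Our standing assumption is that
\begin{equation}
\boxed{\ \text{$A$ and $B$ are nonempty closed subsets of a Euclidean space $X$,}\ }
\end{equation}
and the task is to find a point in $A\cap B$ using the set-valued projectors $P_A$ and $P_B$.

The oldest approach is the method of alternating projections (MAP). For nonconvex sets, its local linear convergence was established by Lewis, Luke and Malick \cite{LLM}. Bauschke, Luke, Phan and Wang \cite{BLPW} weakened the hypotheses by means of restricted normal cones, and they included unions of convex sets with sparsity constraints in mind. Drusvyatskiy, Ioffe and Lewis \cite{DIL} showed that transversality alone is enough. All these theorems ask for a starting point close to a solution. Finding such a point is often the whole problem, for instance when $A$ is finite. Far from a solution, the MAP may simply stall.

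For this reason practitioners often prefer the \emph{Douglas--Rachford algorithm (DRA)}. Given $\lambda\in\left]0,2\right[$ and $x_0\in X$, it generates
\begin{equation}\label{e:DR}
(\forall n\in\NN)\qquad a_n\in P_Ax_n,\quad b_n\in P_B(2a_n-x_n),\quad x_{n+1}=x_n+\lambda(b_n-a_n).
\end{equation}
The classical choice is $\lambda=1$, and the candidate solutions are the \emph{shadows} $a_n$ and $b_n$. The DRA contains Fienup's hybrid input--output (HIO) method for phase retrieval with unit feedback parameter \cite{BCL02}. In experiments it solves Sudoku puzzles and other constraint satisfaction problems \cite{ABT14,ERT,GE}, and it reconstructs molecules from a few interatomic distances \cite{ABT14b}, all from random starting points.

Explaining this behavior is a long-standing problem. Local convergence is known under regularity assumptions \cite{HL,Phan}, for unions of convex sets \cite{BN}, and for sparsity, rank and Sudoku constraints \cite{HLN,Tam,TL}. The global results we know of concern a sphere and a line \cite{Benoist}, a hyperplane and the graph of a function \cite{DT}, and a halfspace or hyperplane paired with a compact or finite set \cite{ABT16,BDL}. The last two papers are the closest predecessors of this one. A damped variant of the DRA has a global theory \cite{LP}, but its limits are only stationary points.

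\emph{We prove that, for a large class of nonconvex sets, the DRA finds the solution from every starting point whenever the convex relaxation of the problem is exact, that is, whenever the closed convex hulls of $A$ and $B$ meet only at a point of $A\cap B$. The algorithm is not modified in any way and never computes the hulls.}

The precise statement is Theorem~\ref{t:main}. It gives convergence from every starting point for
\begin{itemize}
\item every Boolean constraint satisfaction problem, Sudoku included, whose solution is the only feasible point of its linear programming relaxation;
\item every sparse vector that is the only nonnegative solution of a linear system;
\item the distance matrix completion problem of every generic universally rigid framework;
\item HIO for finely sampled minimum-phase signals with known leading coefficient.
\end{itemize}
To our knowledge, global convergence of the nonconvex DRA was not known in any of these cases. Theorem~\ref{t:converse} is a converse: for a finite set and an affine subspace meeting at a single vertex, exactness characterizes the problems that the DRA solves regardless of the starting point and the inner product. The MAP admits no comparable guarantee (Proposition~\ref{p:MAP}).

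The proofs are elementary. They start from the set $P_A^{-1}a-a$, out of which the normal cones of \cite{BLPW} are built, but they do not pass to its conical hull. For many nonconvex sets, the failure of the convex projection inequality is then bounded by a single \emph{linear} functional, which we call a dominant normal. Linear functionals commute with averaging, and averages of shadows lie in the convex hulls.

Several ingredients have precedents. The final estimate follows the pattern of Novikoff's perceptron theorem \cite{Novikoff}. Averaging is a classical way to recover primal solutions in dual subgradient methods \cite{LPS}. That splitting methods need monotonicity only at one primal--dual point is also known; see \cite{EPLP}. Grussler and Giselsson \cite{GG} used an exact relaxation to obtain \emph{local} convergence under rank constraints.

Section~\ref{s:aux} contains preliminaries. Dominant normals are defined in Section~\ref{s:dom} and computed in Section~\ref{s:ex}. Section~\ref{s:exact} quantifies exactness. The convergence theorems and their converse occupy Section~\ref{s:DR}, and Section~\ref{s:app} contains the applications.

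\subsection*{Notation}

For convex analysis we follow \cite{Rock}. We set $\NN=\{0,1,2,\dots\}$. The closed convex hull of $A$ is $\hA$, and $\ri$ denotes the relative interior. For a closed convex set $C$ and $c\in C$, the normal cone is $N_C(c)$, and the tangent cone $T_C(c)$ is the closure of $\RR_+(C-c)$. The closed ball with center $z$ and radius $\rho$ is $\ball(z;\rho)$. The number of nonzero entries of $x\in\RR^d$ is $\|x\|_0$. The space $\mathbb S^d$ of real symmetric (or complex Hermitian) matrices carries the trace inner product and the semidefinite order $\succeq$. We write $\|\cdot\|_\infty$ for the maximum norm on $\RR^d$ and for the operator norm on $\mathbb S^d$.

\section{Auxiliary results}\label{s:aux}

\subsection*{Projections}

\begin{lemma}[projection inequalities]\label{l:proj}
Let $x\in X$ and $a\in P_Ax$.
\begin{enumerate}
\item If $y\in A$, then $\scal{x-a}{y-a}\le\frac12\|y-a\|^2$.
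\item If $A$ is compact and $p\in\hA$, then $\scal{x-a}{p-a}\le\frac12(\diam A)^2$.
\item If $A$ is convex and $p\in A$, then $\scal{x-a}{p-a}\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Expand $\|x-a\|^2\le\|(x-a)-(y-a)\|^2$.
(ii): The left side is affine in $p$, and the bound holds on $A$ by (i).
(iii): Apply (i) to $y=a+t(p-a)$, divide by $t$, and let $t\downarrow0$.
\end{proof}

For integers $1\le s\le d$, put
\begin{equation}
\Sigma_s:=\menge{x\in\RR^d_+}{\|x\|_0\le s},\qquad
\mathcal R_s:=\menge{x\in\mathbb S^d}{x\succeq0,\ \rank x\le s}.
\end{equation}
Their convex hulls are $\RR_+^d$ and the positive semidefinite cone.

\begin{fact}[truncation]\label{f:trunc}
{\rm(See, e.g., \cite{Tam}.)}
Every $a\in P_{\mathcal R_s}x$ has the form $a=\sum_{i\le s}\max\{\mu_i,0\}e_ie_i^*$, where $x=\sum_{i\le d}\mu_ie_ie_i^*$ is a spectral decomposition with $\mu_1\ge\dots\ge\mu_d$. The same holds for $\Sigma_s$ if vectors are read as diagonal matrices and $(e_i)$ is a reordering of the standard basis.
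\end{fact}

\subsection*{Changing the inner product}

\begin{lemma}[oblique projections]\label{l:oblique}
Let $B\ne\{0\}$ and $L$ be linear subspaces with $B\cap L=\{0\}$, and let $F\subseteq X\smallsetminus L$ be finite. Then there is a linear map $\pi\colon X\to B$ that is the identity on $B$, vanishes on $L$, and vanishes nowhere on $F$. For every $t>0$, the formula
\begin{equation}\label{e:tnorm}
\|x\|_t^2:=t^2\|\pi x\|^2+\|x-\pi x\|^2
\end{equation}
defines a Euclidean norm for which $P_B=\pi$.
\end{lemma}
\begin{proof}
The linear maps $X\to B$ that are the identity on $B$ and vanish on $L$ form a nonempty affine space. Let $z\in F$. If $z\in B+L$, then $\pi z\neq0$ for all of them. Otherwise $\pi z\in B$ can be prescribed freely. In both cases the equation $\pi z=0$ defines a proper, possibly empty, affine subspace. Finitely many of those cannot cover the space. The last assertion holds because $B$ and $\ker\pi$ are orthogonal for $\|\cdot\|_t$.
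\end{proof}

\section{Dominant normals: basic properties}\label{s:dom}

\begin{definition}[dominant normal]\label{d:dom}
Let $c\in A$ and $\ve\ge0$. A vector $v\in X$ is an \emph{$\ve$-dominant normal} to $A$ at $c$ if
\begin{equation}\label{e:dom}
(\forall x\in X)(\forall a\in P_Ax)\qquad\scal{x-a}{c-a}\le\scal{v}{c-a}+\ve.
\end{equation}
The set of these vectors is $D_A^\ve(c)$. The elements of $D_A(c):=D_A^0(c)$ are the \emph{dominant normals}. We say that $A$ is \emph{dominated} at $c$ if $D_A(c)\ne\varnothing$, and \emph{almost dominated} at $c$ if $D^\ve_A(c)\ne\varnothing$ for every $\ve>0$.
\end{definition}

\begin{remark}
The vector $v$ is dominant exactly when $(c,v)$ is monotonically related to the graph of $P_A^{-1}-\Id$. It is essential that $P_A^{-1}a-a$ is not replaced by the proximal normal cone it generates. After that replacement, scaling would force the left side of \eqref{e:dom} to be nonpositive, and no finite set with two or more points would qualify.
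\end{remark}

\begin{proposition}[calculus]\label{p:calc}
Let $c\in A$ and put $N:=N_{\hA}(c)$.
\begin{enumerate}
\item $D_A(c)\subseteq N$ and $D_A(c)+N\subseteq D_A(c)$.
\item If $A$ is dominated at $c$ and $v\in\ri N$, then $\gamma v\in D_A(c)$ for all large $\gamma>0$.
\item If $A$ is convex, then $0\in D_A(c)$.
\item Being dominated, and being almost dominated, are preserved by finite Cartesian products and by surjective affine isometries.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): We have $v\in N$ if and only if $\scal{v}{c-a}\ge0$ for all $a\in A$. This gives the second inclusion, and taking $x=a$ in \eqref{e:dom} gives the first.

(ii): Take $v_0\in D_A(c)\subseteq N$. Since $v\in\ri N$, we have $v-v_0/\gamma\in N$ for large $\gamma$. Then $\gamma v\in v_0+N$, and (i) applies.

(iii): Lemma~\ref{l:proj}(iii).

(iv): Projectors commute with such isometries and act componentwise on products. In particular, $D_A^\ve(c)\times D_{A'}^{\ve'}(c')\subseteq D_{A\times A'}^{\ve+\ve'}(c,c')$.
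\end{proof}

\section{Dominant normals: examples}\label{s:ex}

The first family of examples requires no regularity of $A$ at all.

\begin{proposition}[extreme points]\label{p:ext}
Let $A$ be compact and let $c\in A$.
\begin{enumerate}
\item A vector $v$ belongs to $D_A(c)$ if $A\subseteq\ball(c-v;\|v\|)$, or equivalently if
\begin{equation}\label{e:ball}
(\forall a\in A)\qquad\tfrac12\|a-c\|^2\le\scal{v}{c-a}.
\end{equation}
\item If $A$ lies on a sphere with center $z$, then $v=c-z$ satisfies \eqref{e:ball}.
\item If $A$ is finite and $c$ is an extreme point of $\hA$, then some $v$ satisfies \eqref{e:ball}.
\item If $c$ is an extreme point of $\hA$, then $A$ is almost dominated at $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i)\&(ii): Expand $\|a-c+v\|^2\le\|v\|^2$ and use Lemma~\ref{l:proj}(i).

(iii): Vertices of polytopes are exposed, so some $v_0$ has $\scal{v_0}{c-a}>0$ for all $a\in A\smallsetminus\{c\}$. Take a large multiple of $v_0$.

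(iv): Let $\ve>0$. The set $K:=\conv\menge{(a-c,\frac12\|a-c\|^2)}{a\in A}$ is compact and convex. Since $c$ is extreme, the only point of $K$ with first component $0$ is $(0,0)$. Hence $K$ can be strongly separated from $\{0\}\times\left[\ve,+\infty\right[$. That is, some $(v,\beta)\in X\times\RR$ satisfies
\[
(\forall a\in A)\qquad\scal{v}{a-c}+\tfrac\beta2\|a-c\|^2<\beta\ve .
\]
Taking $a=c$ shows $\beta>0$. By Lemma~\ref{l:proj}(i), $v/\beta\in D_A^\ve(c)$.
\end{proof}

In the second family the sets are unbounded, and a nonzero $c$ is never extreme.

\begin{theorem}[sparse vectors and low-rank matrices]\label{t:rank}
The sets $\Sigma_s$ and $\mathcal R_s$ are dominated at each of their points. Indeed, read vectors as diagonal matrices and let $\Pi_c$ be the orthogonal projector onto the range of $c$. Then
\begin{equation}
v:=-\|c\|_\infty(\Id-\Pi_c)
\end{equation}
is a dominant normal at $c$.
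\end{theorem}
\begin{proof}
Let $a$ be a nearest point to $x$, written as in Fact~\ref{f:trunc}. Put $u:=x-a$ and $\tau:=\max\{\mu_s,0\}$. Then
\[
ua=0,\qquad u\preceq\tau(\Id-\Pi_a),\qquad a\succeq\tau\Pi_a .
\]
Since $0\preceq c\preceq\|c\|_\infty\Pi_c$, we obtain
\[
\scal{u}{c-a}=\tr(uc)\le\tau\tr\big((\Id-\Pi_a)c\big)\le\tau\|c\|_\infty\big(\rank c-\tr(\Pi_a\Pi_c)\big).
\]
If $\tau>0$, then $\rank a=s\ge\rank c$. So, whether or not $\tau>0$, the right side is at most
\[
\tau\|c\|_\infty\tr\big(\Pi_a(\Id-\Pi_c)\big)\le\|c\|_\infty\tr\big(a(\Id-\Pi_c)\big)=\scal{v}{c-a}.\qedhere
\]
\end{proof}

\section{Exactness conditions and numbers}\label{s:exact}

\begin{definition}[exact and sharp relaxations]
Let $c\in A\cap B$. The pair $(A,B)$ is \emph{exact} at $c$ if $\hA\cap\hB=\{c\}$. It is \emph{sharp} at $c$ if there is $\kappa\ge0$ such that
\begin{equation}\label{e:sharp}
(\forall p\in\hA)(\forall q\in\hB)\qquad\max\{\|p-c\|,\|q-c\|\}\le\kappa\|p-q\|.
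\end{equation}
The least such $\kappa$ is the \emph{exactness number}.
\end{definition}

Sharpness implies exactness, and neither property depends on the inner product. Item (ii) below identifies sharpness with the usual recovery condition for convex relaxations.

\begin{proposition}[exactness versus sharpness]\label{p:exact}
Let $c\in A\cap B$.
\begin{enumerate}
\item If $(A,B)$ is exact at $c$, then for every $\eta>0$ there is $\kappa\geq0$ such that
\begin{equation}\label{e:eta}
(\forall p\in\hA)(\forall q\in\hB)\qquad\max\{\|p-c\|,\|q-c\|\}\le\eta+\kappa\|p-q\|.
\end{equation}
\item $(A,B)$ is sharp at $c$ if and only if $T_{\hA}(c)\cap T_{\hB}(c)=\{0\}$.
\item If $\hA$ and $\hB$ are polyhedra, then exactness implies sharpness.
\item If $\|p-c\|\le\mu\,d_{\hB}(p)$ for all $p\in\hA$, then \eqref{e:sharp} holds with $\kappa=\mu+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may take $c=0$.

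(i): The pairs $(p,q)\in\hA\times\hB$ with $\max\{\|p\|,\|q\|\}=\eta$ form a compact set on which $p\ne q$. Choose $\kappa$ with $\eta\le\kappa\|p-q\|$ on this set. If $t:=\max\{\|p\|,\|q\|\}>\eta$, then $(\eta/t)(p,q)$ belongs to it by convexity, and so $t\le\kappa\|p-q\|$.

(ii): Inequality \eqref{e:sharp} is homogeneous and survives limits. It therefore extends to the tangent cones, and then shows that they meet only at $0$. Conversely, apply (i) to the two cones and remove $\eta$ by scaling.

(iii): Here the tangent cones are $\RR_+\hA$ and $\RR_+\hB$. A small positive multiple of any common element lies in $\hA\cap\hB$. Now use (ii).

(iv): Use $d_{\hB}(p)\le\|p-q\|$ and the triangle inequality.
\end{proof}

\section{The Douglas--Rachford algorithm (DRA)}\label{s:DR}

From now on $\lambda\in\left]0,2\right[$ is fixed. A \emph{DRA sequence} is any sequence $(x_n,a_n,b_n)_{n\in\NN}$ satisfying \eqref{e:DR}. The starting point and the choices of nearest points are arbitrary. For $n\ge1$ we put
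\begin{equation}\label{e:avg}
\bar a_n:=\frac1n\sum_{k<n}a_k\in\hA,\qquad\bar b_n:=\frac1n\sum_{k<n}b_k\in\hB,
\qquad\text{so that}\quad\bar b_n-\bar a_n=\frac{x_n-x_0}{\lambda n}.
\end{equation}

\subsection*{A single step}

\begin{lemma}[basic identity]\label{l:id}
Let $x,a,b,p,q\in X$. Put $u:=x-a$, $w:=2a-x-b$ and $g:=q-p$. Then
\begin{equation}\label{e:id}
\scal{x-p}{b-a-g}=-\|b-a-g\|^2-\scal{g}{b-q}+\scal{u}{p-a}+\scal{w}{q-b}.
\end{equation}
\end{lemma}
\begin{proof}
Let $a':=a-p$ and $b':=b-q$. Then $x-p=a'+u$, $b-a-g=b'-a'$ and $u=a'-b'-g-w$. Hence the left side equals
\[
\scal{a'}{b'-a'}+\scal{a'-b'-g-w}{b'}-\scal{u}{a'},
\]
which is the right side.
\end{proof}

\subsection*{Global convergence}

Here is our main result.

\begin{theorem}[global convergence of the DRA]\label{t:main}
Let $c\in A\cap B$, and let $(x_n,a_n,b_n)_{n\in\NN}$ be any DRA sequence.
\begin{enumerate}
\item Suppose that $A$ and $B$ are almost dominated at $c$ and that $\hA\cap\hB=\{c\}$. Then
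\begin{equation}\label{e:ms}
\frac1n\sum_{k<n}\big(\|a_k-c\|^2+\|b_k-c\|^2\big)\to0 .
\end{equation}
In particular, for every $\delta>0$, both shadows lie in $\ball(c;\delta)$ for a set of indices of density one.
\item Suppose that $v\in D_A(c)$, that $v'\in D_B(c)$, and that $(A,B)$ is sharp at $c$ with exactness number $\kappa$. Put $R:=\|x_0-c\|+\kappa(\|v\|+\|v'\|)$. Then $a_n\to c$ and $b_n\to c$. More precisely, $\sup_n\|x_n-x_0\|\le2R$ and
\begin{equation}\label{e:sum}
\sum_{n\in\NN}\max\{\|a_n-c\|^2,\|b_n-c\|^2\}\le\kappa^2\sum_{n\in\NN}\|a_n-b_n\|^2\le\frac{\kappa^2R^2}{\lambda(2-\lambda)}.
\end{equation}
\item If in {\rm(ii)} the vector $v$ satisfies \eqref{e:ball}, then also $\sum_{n\in\NN}\|a_n-c\|^2\le4\kappa\|v\|R/\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
After a translation, $c=0$. We first derive an estimate that serves for all three parts. Let $\ve,\eta,\kappa\ge0$ be such that \eqref{e:eta} holds and such that there are $v\in D^\ve_A(0)$ and $v'\in D^\ve_B(0)$. Put $\nu:=\|v\|+\|v'\|$.

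We have $a_k\in P_Ax_k$ and $b_k\in P_B(2a_k-x_k)$. So Lemma~\ref{l:id} with $p=q=0$ and Definition~\ref{d:dom} give
\[
\scal{x_k}{b_k-a_k}\le-\|a_k-b_k\|^2-\scal{v}{a_k}-\scal{v'}{b_k}+2\ve .
\]
Since $x_{k+1}=x_k+\lambda(b_k-a_k)$, it follows that
\[
\|x_{k+1}\|^2+\lambda(2-\lambda)\|a_k-b_k\|^2\le\|x_k\|^2-2\lambda\scal{v}{a_k}-2\lambda\scal{v'}{b_k}+4\lambda\ve .
\]
We sum over $k<n$. By \eqref{e:eta} and \eqref{e:avg}, the linear terms add up to
\[
-2\lambda n\big(\scal{v}{\bar a_n}+\scal{v'}{\bar b_n}\big)\le2\lambda n\nu\big(\eta+\kappa\|\bar a_n-\bar b_n\|\big)=2\lambda n\nu\eta+2\kappa\nu\|x_n-x_0\|.
\]
Therefore
\begin{equation}\label{e:key}
\|x_n\|^2+\lambda(2-\lambda)\sum_{k<n}\|a_k-b_k\|^2\le\|x_0\|^2+2\kappa\nu\|x_n-x_0\|+2\lambda n(2\ve+\nu\eta).
\end{equation}
As $2\kappa\nu\|x_n\|-\|x_n\|^2\le\kappa^2\nu^2$, this implies
\begin{equation}\label{e:key2}
\lambda(2-\lambda)\sum_{k<n}\|a_k-b_k\|^2\le(\|x_0\|+\kappa\nu)^2+2\lambda n(2\ve+\nu\eta).
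\end{equation}

(i): Given $\ve>0$, choose first $v$ and $v'$, then $\eta>0$ with $\nu\eta\le\ve$, and then $\kappa$ by Proposition~\ref{p:exact}(i). By \eqref{e:key2},
\[
\limsup_{n\to\infty}\frac1n\sum_{k<n}\|a_k-b_k\|^2\le\frac{6\ve}{2-\lambda}.
\]
Since $\ve$ was arbitrary, these averages tend to $0$. Now let $\eta>0$ be arbitrary and take $\kappa$ as in \eqref{e:eta}. Then $\|a_k\|^2+\|b_k\|^2\le4\eta^2+4\kappa^2\|a_k-b_k\|^2$. So the upper limit in \eqref{e:ms} is at most $4\eta^2$, and hence it is $0$. The density statement follows from Chebyshev's inequality.

(ii): Here we may take $\ve=\eta=0$. Then \eqref{e:key2} and \eqref{e:sharp} give \eqref{e:sum}. Put $\Delta:=\|x_n-x_0\|$. By \eqref{e:key},
\[
(\Delta-\|x_0\|)^2\le\|x_n\|^2\le\|x_0\|^2+2\kappa\nu\Delta,
\]
whence $\Delta\le2R$.

(iii): By \eqref{e:ball}, \eqref{e:sharp}, \eqref{e:avg} and (ii),
\[
\sum_{k<n}\|a_k\|^2\le-2n\scal{v}{\bar a_n}\le\frac{2\kappa\|v\|}{\lambda}\|x_n-x_0\|\le\frac{4\kappa\|v\|R}{\lambda}.\qedhere
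\]
\end{proof}

\begin{corollary}[finite convergence]\label{c:finite}
Let $A$ be finite with at least two points, and let $c\in A\cap B$ be an extreme point of $\hA$. Suppose that $B$ is a convex polyhedron, or that $B$ is finite and $c$ is an extreme point of $\hB$. If $\hA\cap\hB=\{c\}$, then every DRA sequence has $a_n=c$ for all large $n$. In fact,
\begin{equation}\label{e:count}
\#\menge{n}{a_n\ne c}\le\frac{4\kappa\|v\|R}{\lambda\delta^2},
\end{equation}
where $v$ satisfies \eqref{e:ball}, $\kappa$ and $R$ are as in Theorem~\ref{t:main}, and $\delta$ is the distance from $c$ to $A\smallsetminus\{c\}$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{t:main}(iii) with Propositions~\ref{p:calc}(iii), \ref{p:ext}(iii) and \ref{p:exact}(iii).
\end{proof}

\begin{example}[the order $\kappa^2$ in \eqref{e:count} is attained]
Let $A=\{(0,0),(1,\ve)\}$ with $0<\ve<1$, let $B=\RR\times\{0\}$, and take $\lambda=1$ and $x_0=(1,0)$. Then $\kappa^2=1+\ve^{-2}$, and $v=-\frac12(1,\ve)$ satisfies \eqref{e:ball}. As long as $(2n+1)\ve^2<1$, we have $x_n=(1,-n\ve)$ and $a_n=(1,\ve)$.
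\end{example}

\subsection*{Inconsistent and noisy problems}

For convex sets, the steps $x_{n+1}-x_n$ of the classical DRA converge to the gap vector between the sets \cite{BCL04}. The averaged form of this result does not need convexity, provided the gap is taken between the hulls.

\begin{theorem}[the DRA solves the convex relaxation]\label{t:gap}
Let $A$ be compact, and let $B$ be compact or convex. The two sets need not intersect. Let $g$ be the element of least norm in $\hB-\hA$. Then every DRA sequence satisfies
\begin{equation}
\|\bar b_n-\bar a_n-g\|=O(n^{-1/2}).
\end{equation}
In particular $x_n/n\to\lambda g$, and every cluster point of $(\bar a_n,\bar b_n)$ is a pair of nearest points of $\hA$ and $\hB$.
\end{theorem}
\begin{proof}
The set $\hB-\hA$ is closed and convex. Write $g=q-p$ with $p\in\hA$ and $q\in\hB$. Since $\scal{g}{z-g}\ge0$ for all $z\in\hB-\hA$, both $\scal{g}{b_n-q}$ and $\scal{g}{b_n-a_n-g}$ are nonnegative. Put
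\[
y_n:=x_n-p-\lambda ng,\qquad\text{so that}\quad y_{n+1}=y_n+\lambda(b_n-a_n-g).
\]
By Lemma~\ref{l:proj}(ii)\&(iii), the last two terms of \eqref{e:id} have sum at most a constant $\beta\geq0$ along the sequence. Hence
\[
\scal{y_n}{b_n-a_n-g}\le\scal{x_n-p}{b_n-a_n-g}\le\beta-\|b_n-a_n-g\|^2 .
\]
As $\lambda<2$, this gives $\|y_{n+1}\|^2\le\|y_n\|^2+2\lambda\beta$, and so $\|y_n\|=O(\sqrt n)$. Finally, $\bar b_n-\bar a_n-g=(y_n-y_0)/(\lambda n)$.
\end{proof}

\begin{corollary}[stability under noise]\label{c:noise}
Let $(A,B)$ be sharp at $c$ with exactness number $\kappa$, let $v$ satisfy \eqref{e:ball}, and let $B$ be compact or convex. Let $e\in X$. Then every DRA sequence for the pair $(A,B+e)$ satisfies
\begin{equation}
\limsup_{n\to\infty}\frac1n\sum_{k<n}\|a_k-c\|^2\le2\kappa\|v\|\,\|e\|.
\end{equation}
In particular, if $A$ is finite and $e$ is small, then a majority vote among $a_0,\dots,a_{n-1}$ returns $c$ for all large $n$.
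\end{corollary}
\begin{proof}
The set $A$ is compact by \eqref{e:ball}. Let $g$ be the element of least norm in $\hB+e-\hA$. This set contains $e$, so $\scal{g}{e-g}\ge0$ and hence $\|e-g\|\le\|e\|$. By \eqref{e:ball} and \eqref{e:sharp}, the average is at most
\[
2\|v\|\,\|\bar a_n-c\|\le2\kappa\|v\|\,\|\bar a_n-(\bar b_n-e)\|.
\]
By Theorem~\ref{t:gap}, the last norm tends to $\|e-g\|$.
\end{proof}

\subsection*{Problems with an objective function}

Let $f\colon X\to\left]-\infty,+\infty\right]$ be proper, convex and lower semicontinuous, and let $\gamma>0$. To minimize $f$ over $A$, one iterates
\begin{equation}\label{e:ADMM}
a_n\in P_Ax_n,\quad b_n=\Prox_{\gamma f}(2a_n-x_n),\quad x_{n+1}=x_n+\lambda(b_n-a_n).
\end{equation}
For $\lambda=1$ this is the alternating direction method of multipliers with penalty $1/\gamma$. If $f$ is the indicator function $\iota_B$ of a convex set, it is \eqref{e:DR} for every $\gamma$. The theory in \cite{LP} takes $\gamma$ small and yields stationary points. We take $\gamma$ large and obtain the global minimizer. Condition \eqref{e:SC} below says that $c$ minimizes $f$ over $\hA$ with strict complementarity.

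\begin{theorem}[convergence to the global minimizer]\label{t:opt}
Let $c$ be the only minimizer of $f$ over $A$, let $A$ be dominated at $c$, and suppose that
\begin{equation}\label{e:SC}
-\partial f(c)\cap\ri N_{\hA}(c)\ne\varnothing .
\end{equation}
Then there is $\gamma_0>0$ such that, for every $\gamma>\gamma_0$ and every $x_0\in X$, all sequences generated by \eqref{e:ADMM} satisfy $a_n\to c$ and $b_n\to c$.
\end{theorem}
\begin{proof}
Take $v$ in the intersection \eqref{e:SC}. By Proposition~\ref{p:calc}(ii) there is $\gamma_0>0$ with $\gamma_0v\in D_A(c)$. Let $\gamma>\gamma_0$, and put
\[
z:=c+\gamma v,\qquad\alpha_n:=\scal{v}{c-a_n}\ge0,\qquad\beta_n:=f(b_n)-f(c)+\scal{v}{b_n-c}\ge0 .
\]
The vector $w_n:=2a_n-x_n-b_n$ lies in $\gamma\partial f(b_n)$, so $\scal{w_n}{c-b_n}\le\gamma(f(c)-f(b_n))$. Lemma~\ref{l:id} with $p=q=c$ therefore gives
\begin{align*}
\scal{x_n-z}{b_n-a_n}&\le-\|a_n-b_n\|^2+\gamma_0\alpha_n+\gamma\big(f(c)-f(b_n)\big)-\gamma\scal{v}{b_n-a_n}\\
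&=-\|a_n-b_n\|^2-(\gamma-\gamma_0)\alpha_n-\gamma\beta_n .
\end{align*}
Consequently
\[
\|x_{n+1}-z\|^2\le\|x_n-z\|^2-\lambda(2-\lambda)\|a_n-b_n\|^2-2\lambda(\gamma-\gamma_0)\alpha_n-2\lambda\gamma\beta_n .
\]
Thus $(x_n)$ is bounded, and $a_n-b_n$, $\alpha_n$ and $\beta_n$ tend to $0$. It follows that $f(b_n)\to f(c)$. The sequence $(a_n)$ is bounded because $\|a_n-x_n\|\le\|c-x_n\|$. Each of its cluster points $\bar a$ lies in $A$ and is a cluster point of $(b_n)$. By lower semicontinuity $f(\bar a)\le f(c)$, so $\bar a=c$.
\end{proof}

\begin{example}[linear and semidefinite programs]
Theorem~\ref{t:opt} applies in both of the following cases.
\begin{enumerate}
\item $A$ is finite, $f$ is polyhedral, and the minimizer of $f$ over $\hA$ is unique and is a vertex $c$ of $\hA$.
\item $A=\mathcal R_s$, $f$ is a linear function plus the indicator function of an affine subspace, and the semidefinite program $\min_{x\succeq0}f(x)$ has a unique solution $c$, of rank at most $s$, and an optimal dual slack matrix $S$ with $Sc=0$ and $\rank S+\rank c=d$.
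\end{enumerate}
\end{example}
\begin{proof}
(i): The polyhedral function $f+\iota_{\hA}$ has the unique minimizer $c$. Hence $0$ is interior to its subdifferential $\partial f(c)+N_{\hA}(c)$, and \cite[Corollary~6.6.2]{Rock} yields \eqref{e:SC}. Now use Proposition~\ref{p:ext}(iii).
(ii): The matrix $-S$ lies in the intersection \eqref{e:SC}. Now use Theorem~\ref{t:rank}.
\end{proof}

\subsection*{Necessity of exactness, and comparison with the MAP}

\begin{theorem}[characterization of global convergence]\label{t:converse}
Let $A$ be finite, let $B$ be an affine subspace, and suppose that $A\cap B=\{c\}$, where $c$ is an extreme point of $\hA$. Then the following are equivalent:
\begin{enumerate}
\item $\hA\cap B=\{c\}$.
\item For every inner product on $X$, every DRA sequence has $a_n=c$ for all large $n$.
\item For every inner product on $X$, the starting points from which some DRA sequence has $a_n=c$ for some $n$ are dense in $X$.
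\end{enumerate}
\end{theorem}
\begin{proof}
``(i)$\Rightarrow$(ii)'': This is trivial if $A=\{c\}$. Otherwise use Corollary~\ref{c:finite}, whose hypotheses do not involve the inner product. ``(ii)$\Rightarrow$(iii)'' is obvious.

``(iii)$\Rightarrow$(i)'': Take $c=0$ and assume that $\hA\cap B$ contains a nonzero point. Write it as a convex combination of points of $A$, delete the term belonging to $0$, and rescale. This shows that $\conv(A\smallsetminus\{0\})$ meets $B$. Let $S\subseteq A\smallsetminus\{0\}$ be minimal such that $\conv S$ meets $B$, and let $p\in B\cap\conv S$. Since $0$ is extreme, $p\ne0$. Hence $p\notin A$, and $S$ has at least two points.

By minimality, $B$ misses the relative boundary of $\conv S$. Therefore $p\in\ri\conv S$, and the subspace $L:=(\aff S)-p$ satisfies $L\cap B=\{0\}$. Put $A':=A\cap(p+L)$ and $E:=A'-p$. Then $0\notin A'$, and there are $\rho,r>0$ with
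\[
L\cap\ball(0;\rho)\subseteq\conv E\subseteq\ball(0;r).
\]
Take $\pi$ from Lemma~\ref{l:oblique} with $F:=(A\smallsetminus A')-p$. Then $\pi=p$ on $A'$, while
\[
\delta:=\min\menge{\|\pi a-p\|}{a\in A\smallsetminus A'}>0 .
\]
Every $x\in X$ is uniquely $x=y+\ell+m$ with $y\in B$, $\ell\in L$ and $m\in\ker\pi\cap L^\perp$. Put $r_1:=3r^2/(2\rho)+2r$ and
\[
U:=\menge{y+\ell+m}{\|y-p\|\le\delta/3,\ \|\ell\|\le r_1,\ \|m\|\le1}.
\]
This set has nonempty interior. Choose $t>0$ with $t^2\delta^2/3>(r_1+r)^2+1$, and run the DRA in the norm \eqref{e:tnorm}.

Let $x\in U$. For $a\in A\smallsetminus A'$ we have $\|x-a\|_t^2\ge4t^2\delta^2/9$. For $a=p+e\in A'$ we have
\[
\|x-a\|_t^2=t^2\|y-p\|^2+\|\ell-e\|^2+\|m\|^2<4t^2\delta^2/9 .
\]
So every $a\in P_Ax$ has the form $a=p+e$, where $e$ is a point of $E$ nearest to $\ell$. Then $b=\pi(2a-x)=2p-y$, and the next iterate is
\[
\big(y+\lambda(p-y)\big)+(\ell-\lambda e)+m .
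\]
Its first component is within $|1-\lambda|\delta/3$ of $p$. For the second, note that some $e'\in E$ has $\scal{\ell}{e'}\ge\rho\|\ell\|$. From $\|\ell-e\|\le\|\ell-e'\|$ we get $2\scal{\ell}{e}\ge2\rho\|\ell\|-r^2$, and thus
\[
\|\ell-\lambda e\|^2\le\|\ell\|^2-\lambda\big(2\rho\|\ell\|-3r^2\big).
\]
If $\|\ell\|\ge3r^2/(2\rho)$, then $\|\ell-\lambda e\|\le\|\ell\|\le r_1$. Otherwise $\|\ell-\lambda e\|\le\|\ell\|+2r\le r_1$.

Hence every DRA sequence that starts in $U$ stays in $U$ and has $a_n\in A'$ for all $n$. Since $0\notin A'$, this contradicts (iii).
\end{proof}

For the MAP, no nontrivial condition that is independent of the inner product can play this role.

\begin{proposition}[the MAP can stall everywhere]\label{p:MAP}
Let $A$ be finite, and let $B$ be an affine subspace of positive dimension. Then there is an inner product on $X$ for which $P_AP_Ba=\{a\}$ for every $a\in A$.
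\end{proposition}
\begin{proof}
After a translation $B$ is linear. Lemma~\ref{l:oblique} with $L=\{0\}$ gives a map $\pi$ that is injective on $A$. For $a,a'\in A$,
\[
\|\pi a-a'\|_t^2=t^2\|\pi a-\pi a'\|^2+\|a'-\pi a'\|^2 .
\]
If $t$ is large, then $a'=a$ is the only minimizer.
\end{proof}

The contrast also appears in the standard metric. If $A=\{0,1\}^d$ and $B=\menge{x}{\sum_ix_i=0}$, then every point of $A$ with fewer than $d/2$ ones is a fixed point of $P_AP_B$. The pair is exact at $0$, so the DRA always finds $0$.

\section{Applications}\label{s:app}

\subsection*{Constraint satisfaction and Sudoku}

Let $I_1,\dots,I_m$ cover $\{1,\dots,d\}$, and let $R_j\subseteq\{0,1\}^{I_j}$. We seek $\xi\in\{0,1\}^d$ with $\xi|_{I_j}\in R_j$ for all $j$. The \emph{divide and concur} method \cite{GE} applies the DRA to
\begin{equation}\label{e:dc}
A:=R_1\times\dots\times R_m,\qquad B:=\menge{(\xi|_{I_j})_{j\le m}}{\xi\in\RR^d}.
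\end{equation}
The \emph{linear programming relaxation} asks for $\xi\in\RR^d$ with $\xi|_{I_j}\in\conv R_j$ for all $j$. By \emph{propagation} we mean repeated use of the following rule: fix a variable if it has the same value in all tuples of some $R_j$ that agree with the variables fixed so far.

\begin{corollary}[divide and concur]\label{c:csp}
Let $\xi$ be a solution that is the only feasible point of the linear programming relaxation. This is the case, in particular, if propagation fixes all variables. Then every DRA sequence for \eqref{e:dc} has $a_n=(\xi|_{I_j})_{j\le m}$ for all large $n$.
\end{corollary}
\begin{proof}
Every point of $A$ is extreme in $\hA=\prod_j\conv R_j$, so the conclusion follows from Corollary~\ref{c:finite} (it is trivial if $A$ is a singleton). It remains to check that propagation is valid for every feasible point $\xi'$ of the relaxation. Suppose that $\xi'$ has the values fixed so far. These values are $0$ or $1$. Hence $\xi'|_{I_j}$ is a convex combination of tuples of $R_j$ that agree with them, and $\xi'$ has the next fixed value as well.
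\end{proof}

In Sudoku, the variables record which digit stands in which cell. There are $324$ constraints of the form ``exactly one of these nine variables equals $1$'', and each clue is a constraint on one variable. Propagation contains the rules known as naked and hidden singles. So every puzzle that yields to these rules, and more generally every puzzle with an exact relaxation, is solved by the DRA from every starting point.

For random instances the number of iterations can be made explicit.

\begin{fact}[Gaussian matrices]\label{f:gauss}
{\rm(See \cite{Tropp} for (i) and (iii), and \cite{DS} for (ii).)}
Let $M\in\RR^{m\times d}$ have independent standard normal entries, and let $t>0$. Each of the following holds with probability at least $1-e^{-t^2/2}$.
\begin{enumerate}
\item For a fixed closed convex cone $T$, all $h\in T$ satisfy $\|Mh\|\ge(\sqrt{m-1}-\omega-t)\|h\|$. Here $\omega^2:=\mathbb E\|P_Tg\|^2$ and $g$ is a standard normal vector.
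\item The operator norm of $M$ is at most $\sqrt m+\sqrt d+t$.
\item If $\|c\|_0=s\geq1$ and $\sqrt{m-1}>\sqrt{2s\log(d/s)+2s}+t$, then $c$ is the only minimizer of $\|x\|_1$ subject to $Mx=Mc$.
\end{enumerate}
\end{fact}

\begin{corollary}[random binary systems]
Let $0<\ve<\frac12$ and $(\frac12+\ve)d+1\le m\le d$. Let $A=\{-1,1\}^d$, let $c\in A$, and let $B=\menge{x}{Mx=Mc}$ with $M$ as above. With probability at least $1-2e^{-\ve^2d/32}$, every DRA sequence has $a_n=c$ for all large $n$, and every DRA sequence with $x_0\in[-1,1]^d$ has $a_n=c$ for all but at most $200d/(\lambda\ve^2)$ indices.
\end{corollary}
\begin{proof}
The cone $T:=T_{\hA}(c)$ is an orthant, so $\omega^2=d/2$. Take $t:=\ve\sqrt d/4$, and note that $\sqrt{1/2+\ve}-\sqrt{1/2}\ge\ve/2$. With the stated probability, all $p\in\hA$ satisfy
\[
\tfrac14\ve\sqrt d\,\|p-c\|\le\|M(p-c)\|\le3\sqrt d\,d_B(p).
\]
By Proposition~\ref{p:exact}(iv), the pair is sharp with $\kappa\le13/\ve$. Now apply \eqref{e:count} with $v=c$, $v'=0$ and $\delta=2$. If $\|x_0-c\|\le2\sqrt d$, the bound is at most $\kappa(2+\kappa)d/\lambda$.
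\end{proof}

\subsection*{Sparse solutions of linear systems}

\begin{corollary}[nonnegative sparse feasibility]\label{c:sparse}
Let $A=\Sigma_s$, let $B$ be an affine subspace of $\RR^d$, and suppose that $B\cap\RR^d_+=\{c\}$ with $\|c\|_0\le s$. Then $a_n\to c$ for every DRA sequence. If moreover $\|c\|_0=s$ and $\lambda=1$, then the convergence is eventually linear. Its rate is the cosine of the Friedrichs angle between $B$ and the coordinate subspace $V$ determined by the support of $c$.
\end{corollary}
\begin{proof}
Convergence follows from Theorems~\ref{t:rank} and \ref{t:main}(ii) and Proposition~\ref{p:exact}(iii). If $\|c\|_0=s$, then $a_n$ eventually has the same support as $c$, and so $a_n=P_Vx_n$. From then on we have a DRA sequence for $V$ and $B$. For two intersecting affine subspaces, the classical DRA converges linearly with the stated rate \cite{BBNPW}.
\end{proof}

This rate is the CQ-number of $V$ and $B$ computed in \cite{BLPW}. As an example, let $c\ge0$ and
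\[
B=\menge{x}{Mx=Mc,\ \textstyle\sum_ix_i=\sum_ic_i}.
\]
All nonnegative points of $B$ have the same $\ell^1$ norm. By Fact~\ref{f:gauss}(iii), the total mass and about $2s\log(d/s)+2s$ Gaussian measurements therefore suffice for global convergence.

\subsection*{Distance matrix completion}

Let $G$ be a graph on $\{1,\dots,d\}$, let $p_1,\dots,p_d\in\RR^s$ with $d\ge s+2$, and put $c_{ij}:=\|p_i-p_j\|^2$. Let $J$ be the orthogonal projector onto $\{(1,\dots,1)\}^\perp$. In the real space $\mathbb S^d$, consider the sets (cf.\ \cite{ABT14b,Tam})
\begin{equation}\label{e:edm}
A:=\menge{x}{-JxJ\in\mathcal R_s},\qquad B:=\menge{x}{x_{ij}=c_{ij}\text{ if $i=j$ or $ij$ is an edge}}.
\end{equation}
By Schoenberg's theorem, a symmetric matrix $x$ with zero diagonal is a matrix of squared distances in $\RR^k$ if and only if $-JxJ$ is positive semidefinite of rank at most $k$. The framework $(G,p)$ is \emph{universally rigid} if its edge lengths determine all its distances among configurations of any dimension. It is \emph{generic} if the coordinates of the $p_i$ are algebraically independent over $\mathbb Q$.

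\begin{fact}[Gortler--Thurston]\label{f:GT}
{\rm(See \cite{GT}.)} If $(G,p)$ is generic and universally rigid, then there is a matrix $\Omega\succeq0$ of rank $d-s-1$ such that $\Omega_{ij}=0$ for all nonadjacent $i\ne j$, and such that $\sum_j\Omega_{ij}=0$ and $\sum_j\Omega_{ij}p_j=0$ for all $i$.
\end{fact}

\begin{corollary}[universally rigid frameworks]
If $(G,p)$ is universally rigid, then every DRA sequence for \eqref{e:edm} satisfies \eqref{e:ms}. If $(G,p)$ is also generic, then $a_n\to c$.
\end{corollary}
\begin{proof}
The map $x\mapsto JxJ$ is the orthogonal projector onto an isometric copy of $\mathbb S^{d-1}$. So $A$ is isometric to the product of $\mathcal R_s\subseteq\mathbb S^{d-1}$ with a linear space. It is thus dominated at $c$, and $\hA=\menge{x}{-JxJ\succeq0}$. By Schoenberg's theorem, universal rigidity means $\hA\cap B=\{c\}$, and Theorem~\ref{t:main}(i) applies.

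The cone $N_{\hA}(c)$ consists of the matrices $\Omega\succeq0$ with $\Omega=J\Omega J$ and $\Omega JcJ=0$. In the generic case $\rank(JcJ)=s$, so its relative interior consists of its elements of rank $d-s-1$. Since $-\frac12JcJ$ is the Gram matrix of the centered points, the matrix in Fact~\ref{f:GT} is one of them. It is also orthogonal to $B-c$. Hence Theorem~\ref{t:opt} applies with $f=\iota_B$.
\end{proof}

\subsection*{Phase retrieval}

Let $S\subseteq\NN^k\smallsetminus\{0\}$ be finite, and let $c$ be a complex signal supported in $S\cup\{0\}$. For large $N$, we regard $c$ as an element of the real Euclidean space $X=\CC^{\{0,\dots,N-1\}^k}$, with unitary discrete Fourier transform $\mathcal F$. The data are the Fourier magnitudes, the set $S$ and the reference value $c_0$:
\begin{equation}\label{e:pr}
A:=\menge{x}{|\mathcal Fx|=|\mathcal Fc|},\qquad B:=\menge{x}{x_j=c_j\text{ for all }j\notin S}.
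\end{equation}
For $\lambda=1$, the DRA sets $x_{n+1}=a_n$ on $S$ and $x_{n+1}=x_n-(a_n-c)$ off $S$. This is the HIO iteration \cite{BCL02} with one known nonzero entry. We call $c$ \emph{minimum phase} if the polynomial $c(\zeta):=\sum_jc_j\zeta^j$ has no zero in the closed unit polydisc. Any signal on $S$ becomes minimum phase when a reference with $|c_0|>\sum_{j\in S}|c_j|$ is added.

\begin{corollary}[global convergence of HIO]
Let $c$ be minimum phase. Then, for all sufficiently large $N$, every DRA sequence for \eqref{e:pr} satisfies $a_n\to c$.
\end{corollary}
\begin{proof}
The set $A$ lies on a sphere and $B$ is convex, so by Theorem~\ref{t:main}(ii) it suffices to prove sharpness. Suppose that it fails for arbitrarily large $N$. We have $\hA\subseteq\menge{x}{|\mathcal Fx|\le|\mathcal Fc|}$. So Proposition~\ref{p:exact}(ii) gives unit vectors $h_N\in\CC^S$ with
\[
\operatorname{Re}\big(h_N(\zeta)/c(\zeta)\big)\le0\qquad\text{whenever }\zeta_1^N=\dots=\zeta_k^N=1 .
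\]
Let $h$ be a cluster point of $(h_N)$, and put $\varphi(\zeta):=h(\zeta)/c(\zeta)$. Then $\varphi$ is holomorphic near the closed polydisc, $\varphi(0)=0$, and $\operatorname{Re}\varphi\le0$ on the unit torus. The mean of $\operatorname{Re}\varphi$ over the torus is $\operatorname{Re}\varphi(0)=0$, so $\operatorname{Re}\varphi$ vanishes there. For $j\in\NN^k\smallsetminus\{0\}$, the $j$th Taylor coefficient of $\varphi$ is twice the $j$th Fourier coefficient of $\operatorname{Re}\varphi$. Hence $\varphi=0$, which contradicts $\|h\|=1$.
\end{proof}

\section*{Conclusion}

The DRA uses only the projectors of two nonconvex sets, yet its long-run behavior is governed by their convex hulls. For compact sets, its averaged shadows always solve the convex relaxation. When the relaxation is exact and the sets are almost dominated, the shadows themselves find the solution from every starting point. For a finite set and an affine subspace meeting at a single vertex, exactness is precisely the condition for success in every metric.

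Two questions remain. First, we do not know whether the mean square convergence in Theorem~\ref{t:main}(i) can be improved to ordinary convergence. Second, our results give no convergence of the shadows when the relaxation is inexact. This excludes sparsity without sign constraints, phase retrieval without a reference, and the hardest Sudoku puzzles, on which the DRA also often succeeds. For finite problems, Theorem~\ref{t:converse} shows that any global guarantee in that regime must make use of the particular inner product.

\end{document}
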